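\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{lem}[teo]{Lemma}
\theoremstyle{remark}
\newtheorem{rk}{Remark}[section]

\newcommand{\Q}{\mathbf{Q}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Sym}{Sym}

\title{Stable cohomology of the moduli space of trigonal curves via a Koszul complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Zheng's theorem that the rational cohomology of the moduli space of trigonal curves of genus $g$ agrees with $\Q[\kappa_1]/(\kappa_1^3)$ in degree $i<\lfloor g/4\rfloor$. We resolve the discriminant over all the relevant Hirzebruch surfaces at once. The first page of the resulting spectral sequence is the Koszul complex of four elements of a polynomial ring in four variables, and one polynomial identity shows that they form a regular sequence.
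\end{abstract}

\section{Introduction and results}

By a theorem of Harer \cite{Har}, the rational cohomology of the moduli space $\mathcal{M}_g$ of smooth complex curves stabilizes as $g$ grows. Madsen and Weiss \cite{MW} showed that the limit is the polynomial ring on the kappa classes. Zheng \cite{Zhe} proved an analogue of both results for the locus $\cT_g\subset\mathcal{M}_g$ of trigonal curves, that is, of non-hyperelliptic triple covers of $\PP^1$. The purpose of this paper is to give a simpler proof of her theorem.

The proof in \cite{Zhe} first determines the stable cohomology of each Maroni stratum. This uses the Gorinov--Vassiliev method, a Leray--Hirsch theorem for group actions, earlier calculations in genus $4$ and $5$, and a computer calculation. The strata are then assembled in a further spectral sequence for each parity of $g$, whose differentials are deduced from results on Chow rings, notably \cite{PV,CL2}. Recently Bianchi \cite{Bia} recovered the stable Betti numbers, in a smaller range, from factorization homology and the stability theorem of Landesman and Levy \cite{LL}.

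We do not compute the cohomology of the Maroni strata of $\cT_g$. We work instead over the stack $\cB$ of vector bundles of rank $2$ and degree $g+2$ on a varying projective line. Its cohomology is a polynomial ring $R=\Q[a,u,s,t]$, with generators of degrees $2,2,4,4$. Trigonal curves are cut out by sections of a line bundle $L$ on the universal Hirzebruch surface $\pi\colon S\to\cB$, and $H^\bullet(S;\Q)$ is a free $R$-module with a basis $1,y,z,yz$. These classes are defined in Section 2. Let $e$ be the Euler class of the bundle of relative $1$-jets of $L$.

\begin{prop}\label{regular}
The classes $\pi_*(e)$, $\pi_*(ey)$, $\pi_*(ez)$, $\pi_*(eyz)$ form a regular sequence in $R$. If $I$ is the ideal they generate, then $R/I=\Q[a]/(a^3)$.
\end{prop}

Inclusion--exclusion over the singular points of a curve gives a spectral sequence whose first page is, in a range, the Koszul complex of these four classes. Hence it collapses, and we obtain Zheng's theorem.

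\begin{teo}\label{main}
Let $g\geq4$ and $i<\lfloor (g+2)/4\rfloor$. Then, as mixed Hodge structures,
$$H^i(\cT_g;\Q)=\begin{cases}
\Q(-i/2),& i=0,2,4,\\
0,&\text{otherwise.}
\end{cases}$$
\end{teo}

\begin{rk}
This range contains the range $i<\lfloor g/4\rfloor$ of \cite[Theorem 1.2]{Zhe}, and also the extra degree obtained there for $g\equiv2\bmod 4$.
\end{rk}

The proof gives the ring structure at the same time.

\begin{cor}\label{kappa}
In the same range, $H^\bullet(\cT_g;\Q)$ agrees as a ring with $\Q[\kappa_1]/(\kappa_1^3)$.
\end{cor}

Apart from the classical description of trigonal curves by binary cubic forms, the proof uses only textbook tools: proper base change, the Thom isomorphism and Poincar\'e duality. It needs no result on Chow rings, no earlier stability theorem and no computer.

\begin{rk}
The ingredients have the following sources. The presentation of $\cT_g$ over $\cB$ is that of Bolognesi--Vistoli \cite{BV} and Canning--Larson \cite{CL1}. The four classes are the relations which Canning and Larson \cite{CL2}, following Patel and Vakil \cite{PV}, use to find the Chow ring of $\cT_g$. Thus the quotient in Proposition \ref{regular} is known from their work, and we only derive it again by hand.

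The alternating complex of Section 3 is a sheaf-theoretic form of Vassiliev's resolution \cite{Vas}. Versions of it appear in work of Goryunov--Mond \cite{GM}, O.~Banerjee \cite{Ban} and Das--Howe \cite{DH}, and we follow \cite{Tom,DH,Zhe} in truncating it. A differential given by the Euler class of a jet bundle also occurs in Aumonier's work on hypersurfaces in a fixed variety \cite{Aum}. The stabilization theorems of \cite{Aum,DH} do not apply here, because $L$ has degree $3$ on the ruling however large $g$ is. Our contribution is to run the resolution over $\cB$, where the regularity of the known relations settles every differential.
\end{rk}

\subsection*{Outline}
Section 2 contains the set-up and three elementary lemmas. In Section 3 we construct the truncated resolution and bound the error. Proposition \ref{regular} is proved in Section 4, and Theorem \ref{main} and Corollary \ref{kappa} in Section 5.

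\section{Notation and preliminary lemmas}

We work over $\C$, and cohomology has rational coefficients. Put
$$N=\lfloor (g+2)/4\rfloor,\qquad \ell=\lfloor N/2\rfloor.$$
Then
\begin{equation}\label{ell}
2\ell\leq N\leq 2\ell+1,\qquad\text{and}\qquad 3k\geq N+2\quad\text{for all }k>\ell.
\end{equation}

\subsection{Trigonal curves in the universal Hirzebruch surface}

Let $\cB$ be the smooth stack of pairs $(W,E)$, where $W$ is a two-dimensional vector space with a trivialization of $\det W$, and $E$ is a vector bundle of rank $2$ and degree $g+2$ on $\PP(W)$. Let $P\to\cB$ be the universal $\PP(W)$, and set
$$S=\operatorname{Proj}\Sym E\longrightarrow P,\qquad L=\cO_S(3)\otimes\det E^\vee.$$
By a \emph{line} we always mean a fibre of $S\to P$. We write $J$ for the rank $3$ bundle of $1$-jets of $L$ along the fibres $S_b$ of $\pi\colon S\to\cB$. For $f\in H^0(S_b,L)$, let $\Sing(f)\subset S_b$ be the zero locus of the $1$-jet of $f$.

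For $n\geq0$ with $n\equiv g\bmod2$, let $\cB_n\subset\cB$ be the stratum on which
$$E\cong\cO(m_n+n)\oplus\cO(m_n+2n),\qquad m_n=\tfrac12(g+2-3n).$$
Its codimension is $d_n=h^1(\operatorname{End}E)=\max(n-1,0)$. On this stratum $S_b$ is the Hirzebruch surface $\mathbb{F}_n$, and the direct image of $L$ on $\PP^1$ is
\begin{equation}\label{sym}
\Sym^3E\otimes\det E^\vee\cong\bigoplus_{j=0}^3\cO(m_n+jn).
\end{equation}
Since $m_n$ is an integer and $g+2\geq4N$, we have
\begin{equation}\label{mn}
m_n\geq 2N-\lfloor 3n/2\rfloor\geq 2(N-d_n)-1.
\end{equation}

We recall the structure theorem for triple covers \cite{Mir,CE}, in the form of \cite[Section 3.1]{CL1}. Gorenstein triple covers $C\to Y$ are equivalent to pairs consisting of a rank $2$ bundle $E$ on $Y$ and a nowhere vanishing section $f$ of $\Sym^3E\otimes\det E^\vee$. The cover is the zero scheme of $f$ in $\operatorname{Proj}\Sym E$, and the direct image of $\cO_C$ is $\cO_Y\oplus E^\vee$.

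It follows that the stack of smooth connected triple covers $C\to\PP(W)$ of genus $g$ is
$$\cU=\{(W,E,f)\mid m_n\geq0,\ \Sing(f)=\emptyset\}.$$
Indeed, if $m_n<0$, the first component of $f$ in \eqref{sym} vanishes, so $C$ contains a section of the ruling and is not integral. Conversely, let $m_n\geq0$. A smooth zero scheme contains no line, since the residual curve would meet that line, and it is connected because $H^0(E^\vee)=0$.

By \eqref{sym}, $\cU$ is open in a vector bundle of rank $v=2g+8$ over an open substack of $\cB$. In particular $\cU$ and its image $\cT_g$ are connected, which is all that Theorem \ref{main} asserts for $g=4$. From now on $g\geq5$. Then the trigonal pencil is unique, and the stack of smooth triple covers of a conic is the trigonal locus \cite{BV}. As $\cU$ is a $\mu_2$-gerbe over this stack, $H^\bullet(\cT_g)=H^\bullet(\cU)$.

\subsection{The cohomology of the base}

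Set $x=c_1(E)$, $y=c_1(T_{S/P})=2c_1(\cO_S(1))-x$ and $z=c_1(\cO_P(1))$. By the projective bundle formula, $H^\bullet(P)$ and $H^\bullet(S)$ are free over $R=H^\bullet(\cB)$, with bases $1,z$ and $1,y,z,yz$. Define $a,u\in H^2(\cB)$ and $s,t\in H^4(\cB)$ by
\begin{equation}\label{gens}
z^2=-c_2(W)=s,\qquad x=a+(g+2)z,\qquad y^2=x^2-4c_2(E)=t+uz.
\end{equation}
The next lemma is essentially the genus zero case of a theorem of Atiyah and Bott \cite{AB}. This case has a short proof.

\begin{lem}\label{base}
$R$ is the polynomial ring $\Q[a,u,s,t]$.
\end{lem}

\begin{proof}
The stratum $\cB_n$ is the classifying stack of a group whose reductive part is $GL_2\times SL_2$ if $n=0$, and $(\C^*)^2\times SL_2$ if $n>0$. These stacks have only even cohomology, so the Gysin sequences of the stratification split. Hence $\cB_n$ contributes
$$\frac1{(1-T)(1-T^2)^2}\quad(n=0),\qquad \frac{T^{n-1}}{(1-T)^2(1-T^2)}\quad(n>0)$$
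to the series $\sum_i\dim H^{2i}(\cB)\,T^i$. For either parity of $n$ the sum is $(1-T)^{-2}(1-T^2)^{-2}$.

It therefore suffices to show that $a,u,s,t$ are algebraically independent. For $n>0$ we have $H^\bullet(\cB_n)=\Q[a,w,s]$, where $w+nz$ is the difference of the Chern roots of $E$. Then $y^2=(w+nz)^2$, so $u$ restricts to $2nw$ and $t$ to $w^2+n^2s$. A relation among $a,u,s,t$ is thus divisible by $t-n^2s-u^2/(4n^2)$ for infinitely many $n$, and so is zero.
\end{proof}

We now pass from stacks to varieties. Let $\cB'\subset\cB$ be the open union of the strata with $d_n\leq\ell$. On it $m_n\geq2(N-\ell)-1\geq\max(2\ell-1,1)$, by \eqref{mn}. Restricting to $\cB'$ does not change the cohomology of $\cB$ or of $\cU$ in degrees $\leq2\ell$. Moreover $H^{2\ell+1}(\cB)=H^{2\ell+1}(\cB')=0$, since the strata have even cohomology.

Let $B$ parametrize points of $\cB'$ together with linear embeddings of $W$ and $H^0(E)$ in a fixed vector space of very large dimension. This is a smooth variety, open in a relative Quot scheme. The map $B\to\cB'$ is a bundle whose fibre, a product of two Stiefel varieties, is as highly connected as we wish. We pull $P,S,L,J$ back to $B$ without changing their names, and write $B_n$ for the preimage of $\cB_n$.

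Let $V\to B$ be the vector bundle with fibres $V_b=H^0(S_b,L)$, and let $D$ be the dimension of its total space. Let $\Sigma\subset V$ be the discriminant, where $\Sing(f)\neq\emptyset$, and put $U=V\setminus\Sigma$. By \eqref{ell}, pullback gives isomorphisms
\begin{equation}\label{approx}
H^i(\cT_g)\cong H^i(U)\quad(i<N),\qquad H^i(\cB)\cong H^i(B)\quad(i\leq N).
\end{equation}

Finally, let $G$ be the graded vector space with basis $1,y,z,yz$, so that $G\cong H^\bullet(S_b)$. The basis has degrees $0,2,2,4$, and therefore
\begin{equation}\label{degrees}
\Lambda^kG\ \text{ is concentrated in degrees between }2k-2\text{ and }2k+2.
\end{equation}

\subsection{Configuration spaces}

If $\mathfrak{S}_k$ acts on a variety $X$, we write $H_c^\bullet(X)^-$ for the part of the compactly supported cohomology on which it acts by the sign character. We call $X$ \emph{negligible} if this part is zero. Removing a closed invariant negligible subset does not change $H^\bullet_c(X)^-$.

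By the Leray spectral sequence, $X$ is negligible if it has an invariant map with negligible fibres. Applied to $X\to X/\mathfrak{S}_k$, this shows that $X$ is negligible if each of its points is fixed by a transposition. So for the space $F(\PP^1,j)$ of $j$-tuples of distinct points we get, as in \cite{Vas},
\begin{equation}\label{conf}
H_c^\bullet(F(\PP^1,j))^-=H^\bullet((\PP^1)^j)^-=\Lambda^jH^\bullet(\PP^1)=0\qquad(j\geq3).
\end{equation}

Let $S^k$ and $P^k$ denote fibre powers over $B$, and put $Y_k=V\times_BS^k$.

\begin{lem}\label{negl}
Let $X\subset Y_k$ be locally closed and $\mathfrak{S}_k$-invariant. For $\xi\in P^k$, let $X_\xi$ be the set of $(f,p_1,\dots,p_k)\in X$ over $\xi$ for which the $p_i$ are distinct. Suppose that each non-empty $X_\xi$ is an $\mathfrak{S}_j$-equivariant vector bundle, possibly of rank zero, over a product $F(\PP^1,j)\times X'$. Here the first factor records some $j\geq3$ of the points, lying on a common line, and the second records the others. Then $X$ is negligible.
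\end{lem}

\begin{proof}
The locus where two points coincide is negligible. Map its complement to $P^k/\mathfrak{S}_k$. Each fibre is a disjoint union of finitely many $X_\xi$. An alternating class on the fibre restricts to an $\mathfrak{S}_j$-alternating class on each $X_\xi$. This restriction is zero by the Thom isomorphism, the K\"unneth formula and \eqref{conf}.
\end{proof}

\subsection{Codimensions of spaces of singular sections}

The following is a variant of \cite[Lemma 2.5]{Zhe}.

\begin{lem}\label{codim}
Let $b\in B_n$ with $m_n\geq2k-1$, and fix $k$ distinct points of $S_b$. The codimension in $V_b$ of the space of sections singular at these points is a sum over the lines containing them. A line containing $1$, $2$, $3$ or at least $4$ of the points contributes $3$, $6$, $7$ or $8$, respectively. A section singular at four points of a line is singular along that line.
\end{lem}

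\begin{proof}
There are at most $k$ such lines. By \eqref{sym} and Hermite interpolation on $\PP^1$, the restrictions of $f\in V_b$ to their first order neighbourhoods can be prescribed independently. On one such neighbourhood $f=f_0+\varepsilon f_1$, where $\varepsilon^2=0$ and $f_0,f_1$ are binary cubics. A point of the line is singular exactly when it is a double zero of $f_0$ and a zero of $f_1$. So $j$ points impose $\min(2j,4)+\min(j,4)$ conditions, and four points force $f_0=f_1=0$.
\end{proof}

\section{The resolution of the discriminant}

For $k\geq0$ let
$$Z_k=\{(f,p_1,\dots,p_k)\in Y_k\mid p_1,\dots,p_k\in\Sing(f)\}.$$
This is proper over $Z_0=V$. Push the flabby resolution of $\Q_{Z_k}$ by sheaves of singular cochains forward to $V$, and let $A_k$ be the summand on which $\mathfrak{S}_k$ acts by the sign character. Let $\partial_i\colon Z_k\to Z_{k-1}$ forget $p_i$. As for alternating \v{C}ech cochains, $\delta=\sum_i(-1)^{i-1}\partial_i^*$ maps $A_{k-1}$ to $A_k$, and $\delta^2=0$. We define complexes of sheaves on $V$ by
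$$K_k=\operatorname{Tot}\bigl(A_0\xrightarrow{\delta}A_1\xrightarrow{\delta}\cdots\xrightarrow{\delta}A_k\bigr).$$
Each $K_k$ restricts to a resolution of $\Q$ on $U$. Filtering $K_\ell$ by columns gives a spectral sequence
\begin{equation}\label{ss}
E_1^{k,q}=H^q_c(Z_k)^-\ \Longrightarrow\ H_c^{k+q}(V,K_\ell),\qquad 0\leq k\leq \ell.
\end{equation}

We begin with its first page. The locus $Z_1\subset Y_1$ is the zero set of the $1$-jet of $f$, which is a section of $J$. Pulling back the Thom class of $J$ gives $\tau\in H^6(Y_1,Y_1\setminus Z_1)$, whose image in $H^6(Y_1)$ is $e=c_3(J)$. Let $\tau_i$ be the pullback of $\tau$ to $Y_k$ by the $i$-th point. The product $\tau_1\cdots\tau_k$ lies in $H^{6k}(Y_k,Y_k\setminus Z_k)$, and multiplication by it is an $\mathfrak{S}_k$-equivariant map
$$\theta_k\colon H_c^q(Z_k)\longrightarrow H_c^{q+6k}(Y_k).$$

\begin{lem}\label{thom}
For $k\leq\ell$, the map $\theta_k$ is an isomorphism on alternating parts. The same holds for the fibres $Z_{k,b}\subset V_b\times S_b^k$ over a point $b\in B_n$, for all $k\leq N-d_n$.
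\end{lem}

\begin{proof}
In both cases $m_n\geq2k-1$, so Lemma \ref{codim} applies. Consider the closed locus where two of the points coincide or three lie on a line. By Lemma \ref{negl} it is negligible in both $Y_k$ and $Z_k$. For $Z_k$ we use that the codimension in Lemma \ref{codim} depends only on the number of points on each line. Away from this locus, the $1$-jets at the $k$ points are independent by Lemma \ref{codim}. So there $Z_k$ is a vector subbundle of $Y_k$ of corank $3k$, and $\theta_k$ is its Thom isomorphism.
\end{proof}

Next we compare the abutment of \eqref{ss} with $H^\bullet_c(U)$. As in the Bonferroni inequalities, the error is controlled both by the last term kept and by the first term omitted.

\begin{lem}\label{stalk}
Let $f\in\Sigma$ and $T=\Sing(f)$. The stalk $\mathcal{H}^{q+k}(K_k)_f$ is a quotient of $H^q(T^k)^-$, and it embeds in $H^q(T^{k+1})^-$.
\end{lem}

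\begin{proof}
By proper base change, $\mathcal{H}^q(A_j)_f=H^q(T^j)^-$. Choose $p\in T$, and let $h\colon H^q(T^j)^-\to H^q(T^{j-1})^-$ be restriction to $\{p\}\times T^{j-1}$. Then $h\delta+\delta h=\mathrm{id}$, so the sequence
$$0\to H^q(T^0)^-\to H^q(T^1)^-\to H^q(T^2)^-\to\cdots$$
is exact. Its truncation after the term $T^k$ has cohomology only in the last place. Hence $\mathcal{H}^{q+k}(K_k)_f$ is the cokernel of $\delta$ at $H^q(T^k)^-$, and $\delta$ embeds this cokernel in the next term.
\end{proof}

\begin{lem}\label{error}
The map $H_c^q(U)\to H_c^q(V,K_\ell)$ is an isomorphism for $q>2D-N$.
\end{lem}

\begin{proof}
It suffices to show that $H_c^q(\Sigma,K_\ell)=0$ for $q\geq2D-N$, and we may do so over each stratum $B_n$ separately. Since $\dim B_n=D-v-d_n$, the Leray spectral sequence reduces us to proving that, for $b\in B_n$,
\begin{equation}\label{claim}
H_c^q(\Sigma_b,K_k)=0\qquad\text{for } q\geq 2v-N+2d_n
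\end{equation}
when $k=\ell$. Put $M=N-d_n$. We first prove \eqref{claim} for $k=\min(M,N-1)$. This number is $M$ or $M-1$, and it is at least $\ell$.

Let $Z'\subset Z_{M,b}$ be the open set where the $M$ points are distinct and no four lie on a line. A line with $j\leq3$ points on it depends on $j+1$ parameters. By \eqref{mn} and Lemma \ref{codim}, it contributes at least $2j+1$ conditions. Hence
$$\dim Z'\leq v-M.$$
Let $f\in\Sigma_b$ and $T=\Sing(f)$. A line containing four points of $T$ lies in $T$. So by Lemma \ref{negl} the complement of the fibre $Z'_f$ in $T^M$ is negligible, and $H^r(T^M)^-=H^r_c(Z'_f)^-$.

By Lemma \ref{stalk}, the stalk $\mathcal{H}^{r+k}(K_k)_f$ therefore vanishes unless $\dim Z'_f\geq r/2$. The set of such $f$ has dimension at most $v-M-r/2$. Thus $H^p_c(\Sigma_b,\mathcal{H}^{r+k}(K_k))=0$ for $p+r>2(v-M)$, and so $H_c^q(\Sigma_b,K_k)=0$ for $q>2(v-M)+k$. As $k\leq N-1$, this gives \eqref{claim}.

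Now we lower $k$ to $\ell$, one step at a time. For $\ell<k\leq M$ there is an exact sequence
$$H_c^q(\Sigma_b,K_k)\to H_c^q(\Sigma_b,K_{k-1})\to H_c^{q+1-k}(Z_{k,b})^-.$$
By Lemma \ref{thom}, the last group is the part of $\Lambda^kG$ of degree $q+1+5k-2v$. If $q\geq2v-N$, this degree is at least $2k+3$ by \eqref{ell}, so the group vanishes by \eqref{degrees}. Hence \eqref{claim} for $k$ implies \eqref{claim} for $k-1$.
\end{proof}

\begin{rk}
One cannot simply discard all curves with many singular points. Those containing a double line have infinitely many, and they form a family of codimension only $7$. This is why we bound the supports of the cohomology sheaves.
\end{rk}

\section{The Euler class of the jet bundle}

\begin{proof}[Proof of Proposition \ref{regular}]
Here we work over $\cB$. The bundle $J$ has a filtration with quotients $L$, $L\otimes T_{S/P}^\vee$ and $L\otimes T_{P/\cB}^\vee$. Since $2c_1(L)=x+3y$ and $c_1(T_{P/\cB})=2z$, we have
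$$8e=(x+3y)(x+y)(x+3y-4z).$$
Expanding both sides as polynomials in $x,y,z$ shows that
\begin{equation}\label{identity}
24e=(5x+3y-4z)\,\Phi-32\,\Psi,
\end{equation}
where
$$\Phi=9y^2+7x^2-16xz,\qquad \Psi=x(x-z)(x-2z).$$

The pairing $(\alpha,\beta)\mapsto\pi_*(\alpha\beta)$ on $H^\bullet(S)$ is perfect over $R$, by Poincar\'e duality on a fibre. So $I$ is generated by the four coordinates of $e$ in the basis $1,y,z,yz$. By \eqref{gens}, $\Phi$ and $\Psi$ lie in the subring $R\oplus Rz$. By \eqref{identity}, $I$ is therefore generated by the coordinates of $\Phi$ and $\Psi$, which we read off from
\begin{align*}
\Phi&=\bigl(9t+7a^2+(g+2)(7g-2)s\bigr)+\bigl(9u+(14g+12)a\bigr)z,\\
\Psi&=\bigl(a^3+(3g^2+6g+2)as\bigr)+(g+1)\bigl(3a^2+g(g+2)s\bigr)z.
\end{align*}
The coordinates of $\Phi$ eliminate $t$ and $u$, and the second coordinate of $\Psi$ eliminates $s$. The remaining relation becomes
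$$-\frac{2(2g+1)(2g+3)}{g(g+2)}\,a^3=0.$$
Hence $R/I=\Q[a]/(a^3)$. Four homogeneous elements of positive degree in a polynomial ring in four variables form a regular sequence whenever the quotient is finite-dimensional, so we are done by Lemma \ref{base}.
\end{proof}

\section{The Koszul complex}

Define $\rho\colon G\to R$ by $\rho(\alpha)=\pi_*(e\alpha)$. Its Koszul complex is $R\otimes\Lambda^\bullet G$, with the $R$-linear differential
\begin{equation}\label{koszul}
\alpha_1\wedge\dots\wedge\alpha_k\longmapsto\sum_i(-1)^{i-1}\rho(\alpha_i)\,\alpha_1\wedge\dots\wedge\widehat{\alpha_i}\wedge\dots\wedge\alpha_k.
\end{equation}
By Proposition \ref{regular}, its homology is $R/I$ for $k=0$ and vanishes for $k>0$. We say that a class of cohomological degree $r$ in $R\otimes\Lambda^kG$ has \emph{total degree} $r+k$. The differential raises the total degree by one.

\begin{proof}[Proof of Theorem \ref{main}]
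We dualize the spectral sequence \eqref{ss}. The variety $Y_k$ is smooth of dimension $D+2k$, and $H^\bullet(Y_k)=H^\bullet(B)\otimes G^{\otimes k}$. By Lemma \ref{thom} and Poincar\'e duality, the pairing
$$\langle\omega,\alpha\rangle=\int_{Y_k}\theta_k(\omega)\,\alpha$$
identifies the dual of $E_1^{k,q}$ with the part of $H^\bullet(B)\otimes\Lambda^kG$ of total degree $2D-k-q$. Here we regard $\Lambda^kG$ as a quotient of $G^{\otimes k}$.

To find the first differential, let $\omega\in H_c^\bullet(Z_{k-1})$. The class $\partial_i^*\omega$ extends from $Z_k$ to the locus $Z_{k-1}\times_BS$ on which $p_i$ is arbitrary. In computing $\theta_k(\partial_i^*\omega)$ we may therefore forget the support of $\tau_i$, which turns it into the pullback $e_i$ of $e$ by the $i$-th point. Writing $\partial_i$ also for the projection $Y_k\to Y_{k-1}$, we obtain
$$\theta_k(\partial_i^*\omega)=\partial_i^*\theta_{k-1}(\omega)\cdot e_i.$$
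The projection formula now gives $\langle\partial_i^*\omega,\alpha\rangle=\langle\omega,\partial_{i*}(e_i\alpha)\rangle$. So the transpose of $\delta$ is the differential \eqref{koszul}.

Thus the dual first page consists of the columns $k\leq\ell$ of the Koszul complex, with $H^\bullet(B)$ in place of $R$. By \eqref{approx}, this replacement changes nothing in total degree $\leq N$. By \eqref{degrees} and \eqref{ell}, the missing columns $k>\ell$ lie in total degree at least $3k-2\geq N$. In total degree $<N$, the second page is therefore $R/I$, placed in the column $k=0$. Every later differential lowers $k$ and raises the total degree by one, so it vanishes on total degree $<N$.

By Lemma \ref{error}, the dual abutment in total degree $i<N$ is $H_c^{2D-i}(U)^\vee=H^i(U)$. The edge map from the column $k=0$ is the transpose of $H^\bullet_c(U)\to H^\bullet_c(V)$, that is, the restriction $H^\bullet(B)=H^\bullet(V)\to H^\bullet(U)$. By \eqref{approx}, pullback from $\cB$ therefore induces isomorphisms
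\begin{equation}\label{final}
\bigl(\Q[a]/(a^3)\bigr)^i=(R/I)^i\xrightarrow{\ \sim\ }H^i(U)\cong H^i(\cT_g),\qquad i<N.
\end{equation}
The class $a$ is the pushforward of $xz$ from $P$, so it is algebraic, and $a^j$ has Hodge type $(j,j)$. The last isomorphism in \eqref{final} is induced by a morphism $U\to\cT_g$, so it respects mixed Hodge structures.
\end{proof}

\begin{proof}[Proof of Corollary \ref{kappa}]
The isomorphism \eqref{final} is multiplicative, so it suffices to show that $\kappa_1$ is a non-zero multiple of $a$. By adjunction, the relative canonical class of the universal curve is the restriction of $c_1(L)-y-2z$. Using \eqref{gens} and $\pi_*(yz)=2$, we find
$$8\kappa_1=\pi_*\bigl((x+3y)(x+y-4z)^2\bigr)=6u+(20g-24)a.$$
The relation $9u+(14g+12)a=0$ then gives $\kappa_1=\frac43(g-3)\,a$.
\end{proof}

\end{document}
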